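\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\port}{{:}}

\begin{document}

\title{Reversible Causal Graph Dynamics without Vertex-preservation: Symmetries, Inverses, Block representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Causal Graph Dynamics are local, homogeneous evolutions of labelled graphs of bounded degree. Those that are bijective on pointed graphs are known to conserve the vertices of all but finitely many graphs. Those that are only bijective on graphs up to isomorphism can create and destroy vertices, but compactness no longer provides them with a causal inverse. We prove that their inverse is causal nonetheless, as conjectured by Arrighi, Durbec and Emmanuel. Apart from finitely many finite graphs, we also prove that they conserve automorphism groups, that they are finite-depth circuits of local reversible gates, and that they are the visible part of vertex-preserving reversible dynamics.
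\end{abstract}

\section{Introduction}

A Cellular Automaton (CA) updates all the cells of a grid by one local rule. The theory of reversible CA rests on two facts. First, the inverse of a bijective CA is a CA \cite{Hedlund}, although in dimension two its radius has no computable bound \cite{KariUndec}. Second, given some auxiliary memory, a reversible CA can be run as a finite-depth circuit of local permutations \cite{KariBlock,KariCircuit}.

Causal Graph Dynamics (CGD) \cite{AD,AMN} replace the grid by a graph of bounded degree, which the local rule may rewrite. Arrighi, Martiel and Perdrix \cite{AMP} extended both facts to the CGD that are bijective on \emph{pointed} graphs. They also proved that such dynamics neither create nor destroy vertices, except in finitely many graphs. In that setting, a reversible space cannot expand.

The obstacle is the pointer. When two vertices merge, one can no longer tell which of them carried it, even if nothing else has been lost. The lattice gas of Hasslacher and Meyer \cite{HM} is of this kind, and so are the expanding models used in \cite{ADD} to study the arrow of time. Arrighi, Durbec and Emmanuel \cite{ADE} proposed three settings for such dynamics and related them by simulations. One gives each vertex a reservoir of invisible matter. Another uses an algebra of names, taken up in \cite{ACM}. The most direct one keeps the pointer in the definition of causality, and asks for bijectivity only on \emph{anonymous} graphs, that is, on isomorphism classes. The reversibility of these anonymous dynamics was left as a conjecture \cite[Conjecture~2]{ADE}.

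This paper proves that conjecture. On the Computer Science side, it follows that both basic facts about reversible CA hold for graphs of varying size. A CGD that is bijective on anonymous graphs has a causal inverse (Theorem~\ref{th:rev}) and a block representation (Theorem~\ref{th:block}). We prove this for the class of all graphs, and more generally for any class defined by a list of allowed vertex types, such as the regular graphs.

On the mathematical side, the usual proof is not available. It inverts a continuous bijection of a compact Hausdorff space, but the space of anonymous graphs is not Hausdorff, and on pointed graphs our maps need be neither injective nor surjective. The difficulty is real: an injective CA can always be undone locally, whereas an injective CGD cannot (Example~\ref{ex:even}). What must be excluded is that the image of a graph has a symmetry which the graph lacks. We exclude it by surgery (Theorem~\ref{th:sym}). Injectivity gives a unique continuation principle for preimages. If an infinite graph had two essentially different preimages, this principle would let us assemble a graph with no preimage at all. These two steps have one-dimensional precedents in bi-closing codes, and in Nasu's theorem that a bi-closing factor code between irreducible shifts of finite type is constant-to-one \cite{Nasu,Jung}. We use no entropy or counting, since sizes vary and our graphs need not be amenable.

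On the Physics side, the result says that conservation of information and a speed limit towards the future together force a speed limit towards the past, even when space expands or contracts. It also confirms in general the `dark matter' picture suggested in \cite{AMP} and developed in \cite{ADE}. Outside finitely many graphs, every invertible creation of vertices can be realised by uncovering vertices that were already there (Corollary~\ref{cor:dark}).

Sections~\ref{sec:graphs} and~\ref{sec:cgd} set up graphs and their dynamics. Section~\ref{sec:sym} proves that invertible CGD preserve the symmetries of almost all graphs. Section~\ref{sec:rev} constructs the causal inverse, and Section~\ref{sec:block} the block representation.

\section{Graphs, paths, and disks}\label{sec:graphs}

\noindent{\em Graphs.} Let $\pi$, $\Sigma$, $\Delta$ be finite nonempty sets of ports, vertex labels and edge labels. A graph $X$ has a nonempty, at most countable set $V(X)$ of vertices. Its edges are pairwise disjoint two-element subsets $\{u\port a,v\port b\}$ of $V(X)\times\pi$. Vertices and edges are labelled; partial labellings are covered by treating `no label' as one more label. Graphs are connected unless we say otherwise, and $d$ is the graph distance.

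\smallskip
\noindent{\em Paths.} A word $w$ over $\pi^2$ is a list of instructions `leave by port $a$, enter by port $b$'. We write $x.w$ for the vertex reached from $x$, if there is one, and $\varepsilon$ for the empty word. Isomorphisms preserve ports and labels, so they commute with $x\mapsto x.w$. This gives \emph{rigidity}: two isomorphisms $X\to Y$ that agree at one vertex are equal. In particular, a nontrivial automorphism fixes no vertex.

\smallskip
\noindent{\em Pointed and anonymous graphs.} We write $X_x$ for $X$ pointed at $x$. The disk $X_x^r$ is the subgraph induced by the vertices within distance $r$ of $x$, pointed at $x$. An equality between pointed graphs, or between disks, means that they are isomorphic as pointed graphs. When two disks consist of the very same vertices, edges and labels, we say that the two graphs \emph{share} that disk. An \emph{anonymous graph} is an isomorphism class of graphs without pointer.

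A sequence of pointed graphs converges to $X_x$ if, for each $r$, its disks of radius $r$ are eventually equal to $X_x^r$. There are finitely many disks of each radius, so every sequence has a convergent subsequence \cite{AMN}. A finite graph is determined by a large enough disk. Hence a limit of pairwise non-isomorphic graphs is infinite.

\smallskip
\noindent{\em Free classes.} The \emph{type} of a vertex is its label together with the set of ports that it uses. A \emph{free class} consists of all the graphs whose vertices have types in a given set. Free classes are closed under limits. Allowing all types gives the class $\X_{\Sigma,\Delta,\pi}$ of \cite{AMP}. Requiring each vertex to use all of three ports gives the gluings of oriented triangles along all their sides. Throughout, $\X$ and $\Y$ are free classes, possibly with different ports and labels.

\section{Causal Graph Dynamics and Invertibility}\label{sec:cgd}

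\noindent{\em Causal Graph Dynamics.} The following is the definition of \cite{AMN,AMP}, stated on representatives of isomorphism classes. We give continuity in its uniform version, which is equivalent by compactness.

\begin{definition}[Causal graph dynamics]\label{def:cgd}
A CGD $(F,R_\bullet)$ from $\X$ to $\Y$ assigns to each $X\in\X$ a graph $FX\in\Y$ and a map $R=R_X\colon V(X)\to V(FX)$, subject to three conditions.
\begin{itemize}
\item[$\bullet$] \emph{Shift-invariance.} Each isomorphism $\varphi\colon X\to Y$ induces an isomorphism $F\varphi\colon FX\to FY$ with $F\varphi\circ R_X=R_Y\circ\varphi$.
\item[$\bullet$] \emph{Boundedness.} There is $\beta$ such that every vertex of $FX$ is within distance $\beta$ of the image of $R_X$.
\item[$\bullet$] \emph{Continuity.} For each $m$ there is $n(m)$ such that
\begin{equation}\label{eq:proper}
d(R(u),R(x))\le m\quad\Longrightarrow\quad d(u,x)\le n(m),
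\end{equation}
and such that $X_x^{n(m)}$ determines the disk $(FX)^m_{R(x)}$, the set of vertices that $R$ sends into this disk, and the values of $R$ on them.
\end{itemize}
\end{definition}

By rigidity $F\varphi$ is unique, and $\varphi\mapsto F\varphi$ respects composition. The graph $FX$ is finite exactly when $X$ is. We apply $F$ to a disconnected graph component by component.

It will help to have concrete vertices for $FX$. From now on, each $z\in V(FX)$ is \emph{named} by the nonempty set
\[
\{(u,w)\mid u\in V(X),\ |w|\le\beta,\ R(u).w=z\}.
\]
Distinct vertices have disjoint names. We say that $z$ is \emph{attached} to each $u$ that occurs in its name.

\begin{lemma}[Bounds and names]\label{lem:basic}
There is $L\ge1$ such that $d(R(u),R(v))\le L\,d(u,v)$ in every graph of $\X$. Moreover, $n(m)$ can be chosen so that whenever $X$ and $Y$ share the disk of radius $n(m)$ at $x$, their images share the disk of radius $m$ at $R(x)$, and $R_X$ and $R_Y$ agree on its preimage.
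\end{lemma}
\begin{proof}
Suppose that $u_i,v_i$ are adjacent in $X_i$ and that $d(R(u_i),R(v_i))\to\infty$. Along a subsequence, $(X_i)_{u_i}$ converges to some $X_u$, and $v_i$ corresponds to a fixed neighbour $v$ of $u$. Continuity with $m=d(R(u),R(v))$ gives a contradiction. This proves the first claim.

The name of a vertex within distance $m$ of $R(x)$ involves only paths inside $(FX)^{m+2\beta}_{R(x)}$, starting from images of $R$. So it suffices to replace $n(m)$ by $n(m+2\beta)$. \qed
\end{proof}

We fix such a function $n$, positive and nondecreasing.

\medskip
\noindent{\em Invertibility.} Following \cite{ADE}, we ignore the pointer here.

\begin{definition}[Invertible, reversible]
A CGD $(F,R_\bullet)$ from $\X$ to $\Y$ is \emph{invertible} if it induces a bijection from the anonymous graphs of $\X$ to those of $\Y$. It is \emph{reversible} if there is a CGD $(G,S_\bullet)$ from $\Y$ to $\X$ such that $GFX\cong X$ and $FGZ\cong Z$ for all $X\in\X$ and $Z\in\Y$.
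\end{definition}

By the results of \cite[Section~4]{AMP}, a CGD that is bijective on pointed graphs is invertible in this sense. The converse fails.

\begin{example}[Budding]
Take all graphs with ports $a,b,c$. Call \emph{bud} a vertex that uses only port $a$, is joined to port $a$ of its neighbour, and carries fixed labels on itself and on its edge. At each vertex that uses port $b$, grow a bud if port $a$ is free, and remove the bud if there is one. Let $R$ send a removed bud to its neighbour. This CGD is an involution on anonymous graphs. It doubles the size of every cycle of $bc$-edges.
\end{example}

Injectivity alone does not give a causal inverse. The next example adapts the standard cover of the even shift.

\begin{example}[Erasing a phase]\label{ex:even}
Take the graphs in which every vertex uses both ports $a,b$ and has label $0$ or $1$. Relabel a vertex by $*$ if both its edges are $ab$-edges and both its neighbours have the other label. If some label survives, all the others can be recovered from it. If none survives, the input was an alternating line or cycle. So this CGD is injective on anonymous graphs.

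The alternating cycle of length $2i$ has $i$ automorphisms, and its image has $2i$. If a CGD $(G,S_\bullet)$ undid the erasure, some nontrivial group of rotations of the image would therefore leave $S$ invariant. One of these rotations moves vertices by at least $2i/3$. For large $i$ this contradicts (\ref{eq:proper}) for $S$.
\end{example}

\section{Invertibility and almost-symmetry-preservation}\label{sec:sym}

In this section $(F,R_\bullet)$ is an invertible CGD from $\X$ to $\Y$. We aim to show that, with finitely many exceptions, a graph has only one preimage in the following strong sense.

\begin{definition}[Lift]
A \emph{lift} of $Z\in\Y$ is a pair $(X,p)$ where $X\in\X$ and $p=\psi\circ R_X$ for some isomorphism $\psi\colon FX\to Z$. A vertex $x$ \emph{lies over} $p(x)$. An \emph{isomorphism of lifts} $(X,p)\to(Y,q)$ is an isomorphism $\varphi\colon X\to Y$ with $q\circ\varphi=p$. The graph $Z$ is \emph{ordinary} if there is exactly one isomorphism between any two of its lifts, and \emph{exceptional} otherwise.
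\end{definition}

By rigidity, it is enough to check $q\circ\varphi=p$ at one vertex. Since $F$ is invertible, every lift of $FX$ is isomorphic to $(X,\psi\circ R_X)$ for some $\psi\in\Aut(FX)$. Hence $FX$ is ordinary exactly when $\varphi\mapsto F\varphi$ is a bijection from $\Aut(X)$ to $\Aut(FX)$.

If $\X$ has no infinite graph, then both classes are finite up to isomorphism, and the theorem below is trivial. So we assume that both classes contain infinite graphs. Each of them then allows a vertex type that uses at least two ports.

\subsection{Grafts}

We need an infinite version of the asymmetric extension of \cite{AMP}. Fix an allowed type with $h\ge2$ ports, and an edge label. A \emph{tail} is an infinite rooted tree built as follows. Each vertex has the label of that type, and selects one of its $h$ ports as its \emph{upper} port. Its other $h-1$ ports are joined to the upper ports of its children. The upper port of the root is left free. For $h=2$ a tail is a half-line. The \emph{subtail} $T_v$ of a tail $T$ consists of $v$ and its descendants, pointed at $v$.

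A \emph{branch} of a graph is one of the two components created by deleting a bridge, pointed at its endpoint of the bridge. A graph has at most countably many branches. Two tails $T,T'$ are \emph{generic} for graphs $X,Y$ if their subtails, taken all together, are pairwise non-isomorphic, and none of them is isomorphic to a branch of $X$ or $Y$.

Generic tails exist: choose all the upper ports independently and uniformly. Reading the upper ports along the path that starts at $v$ and always descends through the first available port gives an independent uniform sequence, which is an invariant of $T_v$. For two distinct vertices, these sequences are independent or are shifts of one another. So they are equal with probability zero, and each equals a prescribed sequence with probability zero. Only countably many such events must be avoided.

\begin{definition}[Graft]
To \emph{graft} $X$ at an edge $e$, delete $e$ and join the two freed ports to the upper ports of the roots of $T$ and $T'$. The result is written $X^+$.
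\end{definition}

The graph $X^+$ has one or two components. Each contains a tail and belongs to the same free class as $X$.

\begin{lemma}[Grafts are asymmetric]\label{lem:graft}
Graft $X$ and $Y$ with the same tails $T,T'$, generic for both. Any isomorphism $\varphi$ from a component of $X^+$ to a component of $Y^+$ is the identity on the tails that its domain contains. In particular, the components of $X^+$ have no nontrivial automorphism.
\end{lemma}
\begin{proof}
Say that the domain contains $T$, and let $v_0,v_1,\ldots$ be a descending path in $T$. The sets $\varphi(T_{v_i})$ are branches of $Y^+$, and they decrease to the empty set. For large $i$, the branch $\varphi(T_{v_i})$ therefore avoids the endpoints of the edge deleted from $Y$. Being connected, it lies inside $T$, inside $T'$, or inside $Y$. It is then a subtail or a branch of $Y$. By genericity it is $T_{v_i}$, so $\varphi(v_i)=v_i$. Following ports from $v_i$ shows that $\varphi$ is the identity on $T$. \qed
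\end{proof}

\subsection{Unique continuation}

\begin{lemma}[Unique continuation]\label{lem:uc}
There is $\rho$ with the following property. Let $(X,p)$ and $(Y,q)$ be lifts of the same graph. If $p(x)=q(y)$ and $X_x^\rho=Y_y^\rho$, then some isomorphism of lifts sends $x$ to $y$.
\end{lemma}
\begin{proof}
Put $r=n(\beta+1)$, $m=L(r+1)+\beta+1$ and $\rho=\max(2r+2,n(m))$. By Lemma~\ref{lem:basic}:
\begin{quote}
$(\star)$ If two graphs share the disk of radius $r$ at $u$, then their images have the same vertices attached to $u$, with the same labels and incident edges.
\end{quote}
Rename vertices so that $x=y$ and so that $X$ and $Y$ share the disk of radius $\rho$ at $x$. The hypothesis provides an isomorphism $\psi\colon FX\to FY$ fixing $R(x)$. The two images share the disk of radius $m$ at $R(x)$, and following ports shows that $\psi$ is the identity on it.

If $x$ has no edge, there is nothing to prove. Otherwise, graft $X$ and $Y$ at the same edge $e$ incident to $x$, with the same generic tails $T,T'$.

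\smallskip\noindent
$[$The images of $X^+$ and $Y^+$ are isomorphic$]$ Let $O$ be the set of vertices within distance $r+1$ of $x$. It is the same set in $X$ and in $Y$. Call a name \emph{near} if it only involves vertices of $O\cup T\cup T'$, and \emph{far} otherwise.
\begin{itemize}
\item[(i)] The graphs $X$ and $X^+$ share the disk of radius $r$ at each vertex of $X$ outside $O$. By $(\star)$, $FX$ and $FX^+$ have the same far vertices, with the same labels and incident edges. The same holds for $FY$ and $FY^+$.
\item[(ii)] The graphs $X^+$ and $Y^+$ share the disk of radius $r$ at each vertex of $O\cup T\cup T'$. By $(\star)$, $FX^+$ and $FY^+$ have the same near vertices, with the same labels and incident edges.
\item[(iii)] The near vertices of $FX$ and of $FY$ are within distance $m-1$ of $R(x)$. So $\psi$ fixes them and their neighbours, and it matches the far vertices of $FX$ with those of $FY$.
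\end{itemize}
Define $\psi^+\colon FX^+\to FY^+$ to be $\psi$ on far vertices and the identity on near vertices. It is a bijection that preserves labels. By (i) it preserves the edges between far vertices. Consider an edge from a near vertex $z$ to a vertex $z'$. By (ii) it is also an edge of $FY^+$, so we only need $\psi^+(z')=z'$. This is clear if $z'$ is near. If $z'$ is far, then (i) shows that the edge belongs to $FX$, and (iii) gives $\psi(z')=z'$. The same argument applies to the inverse, so $\psi^+$ is an isomorphism.

\smallskip\noindent
$[$Conclusion$]$ If $v$ is deep enough in $T$, then $R(v)$ is near and is fixed by $\psi^+$. So the components of $X^+$ and $Y^+$ that contain $T$ have isomorphic images. They are therefore isomorphic, as $F$ is injective on anonymous graphs. The same holds for $T'$, and $X^+$ and $Y^+$ have equally many components. By Lemma~\ref{lem:graft}, we obtain an isomorphism $X^+\to Y^+$ that is the identity on both tails. Removing the tails and restoring $e$ gives an isomorphism $X\to Y$ that fixes $x$. Since $p(x)=q(x)$, it is an isomorphism of lifts. \qed
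\end{proof}

\begin{definition}[Germ]
Let $(X,p)$ be a lift of $Z$ and let $z\in V(Z)$. A \emph{germ} of this lift at $z$ is a pair $(w,X_x^\rho)$ with $|w|\le\beta$ and $p(x)=z.w$. We say that $x$ \emph{realises} the germ.
\end{definition}

There are finitely many possible germs. By boundedness, every lift has at least one germ at every vertex. Put $t=\rho+n(2\beta+L)$, so that $t>\rho$. Continuity gives two facts:
\begin{itemize}
\item[$\bullet$] If $p(x)=z.w$ with $|w|\le\beta$, then $w$ and $X_x^t$ determine all the germs of the lift at $z$.
\item[$\bullet$] For each neighbour $x'$ of $x$, the disk $X_x^t$ determines a word of length at most $L$ that leads from $p(x)$ to $p(x')$.
\end{itemize}

\begin{lemma}[Germs]\label{lem:germs}
\begin{itemize}
\item[(a)] Two lifts of $Z$ that have a common germ at some vertex are isomorphic.
\item[(b)] Let $(Z_i)_{z_i}\to Z_z$, and let $(X_i,p_i)$ be a lift of $Z_i$, pointed at a vertex that realises a germ at $z_i$. Along a subsequence, these converge to a lift of $Z$ whose germs at $z$ are exactly those of $(X_i,p_i)$ at $z_i$.
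\item[(c)] If no lift of $Z$ has the germ $\gamma$ at $z$, there is $m$ such that the same is true of every pointed graph of $\Y$ whose disk of radius $m$ is $Z_z^m$.
\item[(d)] There is $k\ge L$ such that, for all $X,Y\in\X$,
\[
X_x^\rho=Y_y^\rho\ \text{ and }\ (FX)^k_{R(x)}=(FY)^k_{R(y)}\quad\Longrightarrow\quad X_x^t=Y_y^t .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:uc}. For (b), let $x_i$ be the pointer. Pass to a subsequence on which $p_i(x_i)=z_i.w$ for a fixed $w$, and $(X_i)_{x_i}\to X_x$. Continuity gives $(FX)_{R(x)}=Z_{z.w}$, so $X$ is a lift of $Z$. The germs agree as soon as the disks of radius $t$ do. Part (c) follows from (b). If (d) failed for every $k$, a limit of counterexamples would satisfy $X_x^\rho=Y_y^\rho$ and $(FX)_{R(x)}=(FY)_{R(y)}$, but $X_x^t\ne Y_y^t$. This contradicts Lemma~\ref{lem:uc}. \qed
\end{proof}

\subsection{Uniqueness of lifts}

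The next proposition is the point where surjectivity is needed.

\begin{proposition}\label{prop:unique}
Any two lifts of an infinite graph are isomorphic.
\end{proposition}
\begin{proof}
Suppose that the infinite graph $Z$ has non-isomorphic lifts $(A_1,p_1)$ and $(A_2,p_2)$. We use them to make a trap, and then use the trap to build a graph of $\Y$ with no lift.

\smallskip\noindent
$[$A trap$]$ Graft $Z$ at an edge $e$ with generic tails. Call a vertex of $Z$ \emph{clear} if it is at distance more than $k$ from both endpoints of $e$. The graphs $Z$ and $Z^+$ share the disk of radius $k$ at each clear vertex.

Let $\Omega_i$ be the set of vertices of $A_i$ that do not lie over clear vertices. It is finite, so $A_i\setminus\Omega_i$ has finitely many components. Hence all but finitely many vertices of $A_i$ belong to infinite components of $A_i\setminus\Omega_i$. We can therefore choose $z\in V(Z)$ such that all the vertices within distance $\beta$ of $z$ are clear, and such that, for $i=1,2$, every vertex of $A_i$ over one of them is in an infinite component of $A_i\setminus\Omega_i$.

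By Lemma~\ref{lem:graft}, the component of $Z^+$ that contains $z$ has no nontrivial automorphism. As $F$ is invertible, this component has a lift $B$, unique up to isomorphism of lifts. Suppose that $B$ and $A_i$ have a common germ at $z$. By Lemma~\ref{lem:germs}(d), the vertices that realise it have equal disks of radius $t$. So $B$ and $A_i$ have exactly the same germs at $z$. But $A_1$ and $A_2$ have no common germ, by Lemma~\ref{lem:germs}(a). So one of them has no germ at $z$ in common with $B$. Call it $(A,p)$, and call its finite set $\Omega$.

Choose $a\in V(A)$ realising a germ at $z$, and put $\tau=(\varepsilon,A_a^\rho)$. Then $B$ does not have the germ $\tau$ at $p(a)$. By Lemma~\ref{lem:germs}(c), there is $j$ such that
\begin{equation}\label{eq:trap}
\text{if } W\in\Y \text{ and } W_v^j=(Z^+)^j_{p(a)}, \text{ then no lift of $W$ has the germ $\tau$ at $v$.}
\end{equation}

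\smallskip\noindent
$[$Excluding one germ$]$ Let $W\in\Y$ be infinite, let $o\in V(W)$, let $m\ge\beta$, and let $\gamma$ be any possible germ. We claim that there are an infinite $W'\in\Y$ and a vertex $o'$ such that $(W')_{o'}^m=W_o^m$ and no lift of $W'$ has the germ $\gamma$ at $o'$.

If no lift of $W$ has this germ at $o$, take $W'=W$. Otherwise let $X$ be a lift of $W$, disjoint from $A$, in which a vertex $x$ realises $\gamma$ at $o$. The graph $X$ is infinite. Choose
\[
M>\max\big(m+\beta,\ j,\ d(p(a),e)+k+2\big),\qquad N>\max\big(\rho,\ n(2M)\big),
\]
where $d(p(a),e)$ is the distance to the nearer endpoint of $e$. In $X$, take a shortest path from $x$ to a vertex at distance $N+2$. In $A\setminus\Omega$, take a path from $a$ that stops when it first reaches distance $N+2$ from $a$ in $A$. This is possible because $a$ lies in an infinite component of $A\setminus\Omega$.

Delete the last edge of each path. Join the two freed ports on the near sides by an edge, and likewise the two freed ports on the far sides. Let $X'$ be the component of $x$ in the result. Vertex types are unchanged, so $X'\in\X$. The two paths combine into a path
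\[
x=x_0,\ x_1,\ \ldots,\ x_\ell=a
\]
of $X'$ that avoids $\Omega$.

The graph $X'$ shares the disk of radius $N$ at $x$ with $X$, and the disk of radius $N$ at $a$ with $A$. So the disk of radius $M$ at $R(x)$ in $FX'$ is a copy of the corresponding disk of $W$. Let $o'$ be the copy of $o$. Likewise, the disk of radius $M$ at $R(a)$ is a copy of $Z_{p(a)}^M$. Let $e'$ be the copy of $e$. We record two consequences.
\begin{itemize}
\item[$\bullet$] By Lemma~\ref{lem:basic}, the vertices of $X'$ whose image is within distance $k$ of an endpoint of $e'$ are exactly those of $\Omega$. So no $R(x_i)$ is that close to $e'$.
\item[$\bullet$] We have $d(x,a)>N$ in $X'$, so $d(R(x),R(a))>2M$ by (\ref{eq:proper}). Hence both endpoints of $e'$ are at distance more than $m$ from $o'$.
\end{itemize}

Graft $FX'$ at $e'$ exactly as $Z$ was grafted at $e$. Let $W'$ be the component of $o'$. It is infinite, it belongs to $\Y$, and $(W')^m_{o'}=W^m_o$.

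Suppose that a lift $(Y,q)$ of $W'$ has the germ $\gamma$ at $o'$. We show by induction that, for each $i$, the vertex $R(x_i)$ is in $W'$ and some $y_i\in V(Y)$ satisfies
\[
q(y_i)=R(x_i),\qquad Y_{y_i}^\rho=(X')_{x_i}^\rho .
\]
For $i=0$, take the vertex that realises $\gamma$. Given $y_i$, note that $W'$ and $FX'$ share the disk of radius $k$ at $R(x_i)$. Lemma~\ref{lem:germs}(d) gives $Y_{y_i}^t=(X')_{x_i}^t$. Let $y_{i+1}$ be the neighbour of $y_i$ that corresponds to $x_{i+1}$. These two vertices have equal disks of radius $\rho$. One and the same word, of length at most $L\le k$, leads from $q(y_i)$ to $q(y_{i+1})$ and from $R(x_i)$ to $R(x_{i+1})$. It stays in the shared disk, so $q(y_{i+1})=R(x_{i+1})$.

For $i=\ell$, this says that $(Y,q)$ has the germ $\tau$ at $R(a)$. But $(W')^j_{R(a)}=(Z^+)^j_{p(a)}$, which contradicts (\ref{eq:trap}). The claim is proved.

\smallskip\noindent
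$[$Excluding all germs$]$ Start from $Z$, pointed anywhere, and apply the claim to each of the finitely many possible germs in turn. After each step, Lemma~\ref{lem:germs}(c) gives a radius whose disk suffices to exclude the germ just treated. In all later steps, take $m$ at least that large. We end with a pointed graph of $\Y$ at whose pointer no lift has any germ. This graph has no lift, which contradicts the surjectivity of $F$. \qed
\end{proof}

\begin{proposition}\label{prop:deck}
A lift of an infinite graph has no nontrivial automorphism as a lift.
\end{proposition}
\begin{proof}
Let $\delta$ be a nontrivial automorphism of the lift $(X,p)$. For every $u$ we have $\delta(u)\neq u$ and $R(\delta(u))=R(u)$, so $d(u,\delta(u))\le n(0)$. Graft $X$ with generic tails. Since $X$ is infinite, there is a vertex $u$ at which $X$ and $X^+$ share the disk of radius $n(0)+\rho$. Then $u$ and $\delta(u)$ belong to the same component $C$ of $X^+$. In $C$ they have equal disks of radius $\rho$ and the same image under $R_C$. Lemma~\ref{lem:uc}, applied to two copies of the lift $(C,R_C)$, gives an automorphism of $C$ that sends $u$ to $\delta(u)$. This contradicts Lemma~\ref{lem:graft}. \qed
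\end{proof}

\begin{theorem}[Invertible implies almost-symmetry-preserving]\label{th:sym}
Let $(F,R_\bullet)$ be an invertible CGD between free classes. Up to isomorphism there are only finitely many exceptional graphs, and they are finite. Equivalently, there is a bound such that $\varphi\mapsto F\varphi$ is an isomorphism $\Aut(X)\to\Aut(FX)$ whenever $|V(X)|$ exceeds that bound.
\end{theorem}
\begin{proof}
Infinite graphs are ordinary by Propositions~\ref{prop:unique} and~\ref{prop:deck}. Suppose that there are infinitely many pairwise non-isomorphic exceptional graphs $Z_i$. After pointing them and passing to a subsequence, we have $(Z_i)_{z_i}\to Z_z$ with $Z$ infinite, and one of the following cases holds for all $i$.

\noindent$\bullet$ $[Z_i$ has two non-isomorphic lifts$]$ By Lemma~\ref{lem:germs}(b), along a subsequence they have the same germs at $z_i$ as two lifts of $Z$ have at $z$. Those two lifts are isomorphic. So the two lifts of $Z_i$ have a common germ, which contradicts Lemma~\ref{lem:germs}(a).

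\noindent$\bullet$ $[$A lift of $Z_i$ has a nontrivial automorphism$]$ Then some germ at $z_i$ is realised by two distinct vertices of that lift, at distance at most $n(0)$ from each other. By continuity, the same holds in a limit lift of $Z$. Lemma~\ref{lem:uc} gives that lift a nontrivial automorphism, which contradicts Proposition~\ref{prop:deck}. \qed
\end{proof}

Exceptional graphs do occur. The turtle dynamics of \cite{AMP} exchanges a single vertex with a symmetric pair of vertices.

\section{Reversible Causal Graph Dynamics}\label{sec:rev}

An inverse CGD must say where each vertex goes, and must do so without using names. Theorem~\ref{th:sym} makes such a choice possible.

\begin{theorem}[Invertible implies reversible]\label{th:rev}
Every invertible CGD between free classes is reversible. In particular, if a CGD over $\X_{\Sigma,\Delta,\pi}$ is a bijection on anonymous graphs, then the inverse bijection is induced by a CGD.
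\end{theorem}
\begin{proof}
$[$Construction$]$ Fix a total order on the possible germs. For an ordinary graph $Z$, choose a lift $(GZ,p)$. For $z\in V(Z)$, let $S_Z(z)$ be the vertex of $GZ$ that realises the least germ of this lift at $z$. There is only one such vertex: by Lemma~\ref{lem:uc}, two of them would give the lift a nontrivial automorphism.

For each isomorphism class of exceptional graphs, choose one preimage $X$ and one vertex $x_0\in V(X)$. For all $Z$ in the class, let $GZ=X$ and let $S_Z$ be constant with value $x_0$.

In both cases $FGZ\cong Z$. The injectivity of $F$ then gives $GFX\cong X$. It remains to check that $(G,S_\bullet)$ is a CGD.

\smallskip\noindent
$[$Shift-invariance$]$ An isomorphism $\theta\colon Z\to Z'$ of ordinary graphs turns $(GZ,p)$ into a lift $(GZ,\theta\circ p)$ of $Z'$. Let $G\theta$ be its unique isomorphism to the chosen lift of $Z'$. It preserves germs, so it commutes with $S$. For exceptional graphs, let $G\theta$ be the identity.

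\smallskip
The exceptional graphs are finite and finitely many, so a disk of large enough radius recognises and determines them. They can only affect the constants in the two remaining conditions. From now on $Z$ is ordinary.

\smallskip\noindent
$[$Boundedness$]$ By construction,
\begin{equation}\label{eq:quasi}
d(p(S(z)),z)\le\beta .
\end{equation}
Taking $z=p(x)$ and using (\ref{eq:proper}) gives $d(S(p(x)),x)\le n(\beta)$ for every $x\in V(GZ)$.

\smallskip\noindent
$[$Continuity$]$ Let $w_z$ be the word in the least germ at $z$. We first show that, for each $s$, a disk of $Z$ at $z$ of some fixed radius determines the pair
\[
D_s(Z,z)=\big(w_z,\ (GZ)^s_{S(z)}\big).
\]
Otherwise there are two sequences of pointed ordinary graphs, with a common limit $Z_z$, on which $D_s$ differs term by term. If $Z$ is finite, both sequences are eventually equal to $Z_z$, and this contradicts shift-invariance. If $Z$ is infinite, it is ordinary. Point each lift at the vertex that realises its least germ, and apply Lemma~\ref{lem:germs}(b) to both sequences. Each limit is a lift of $Z$, pointed at the vertex that realises its least germ at $z$. So both limits equal $(GZ)_{S(z)}$. Along a subsequence, both values of $D_s$ are then equal to $D_s(Z,z)$, a contradiction.

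Now fix $m$. If $d(S(z'),S(z))\le m$, then $d(z',z)\le Lm+2\beta$, by (\ref{eq:quasi}) and Lemma~\ref{lem:basic}. This is (\ref{eq:proper}) for $S$. Take $s=m+\rho+n(Lm+4\beta)$. By the continuity of $F$, the pair $D_s(Z,z)$ determines the germs at all the vertices $z'$ within distance $Lm+2\beta$ of $z$, and the vertices that realise them. So it determines every such $S(z')$, as well as $(GZ)^m_{S(z)}$. Hence $(G,S_\bullet)$ is continuous. \qed
\end{proof}

\section{Block representation of invertible causal graph dynamics}\label{sec:block}

The block representation of \cite{AMP} conjugates a marking operation by $F$, and relies on vertices being conserved. We use Bennett's method instead \cite{Bennett}: build the output next to the input, then use the inverse to erase the input.

\subsection{Locality}

As in \cite{AMP}, the gates act on graphs with additional labels and ports.

\begin{definition}[Gate]
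A \emph{gate} is an involution on the pointed graphs over given finite sets of ports and labels, which keeps the pointed vertex and is local in the following sense. There is a radius such that the disk of this radius determines which vertices and edges are added, deleted or relabelled, and nothing outside this disk is changed. We write $K_v$ for the gate $K$ applied at the vertex $v$.
\end{definition}

Let $F$ be invertible, with the inverse $(G,S_\bullet)$ constructed above. In this section we only consider graphs $X$ such that $FX$ is ordinary. We identify $GFX$ with $X$ through the unique isomorphism of lifts. Then $S\circ R$ and $R\circ S$ move vertices by at most $c=\max(\beta,n(\beta))$.

\emph{Marked graphs} use the ports and labels of $\X$ and $\Y$, a mark $0$ or $1$ on each vertex, a new port $\uparrow$, and a new port $[w]$ for each path word $w$ of length at most $c$. We regard $X$ and $FX$ as marked graphs with all marks $0$. Words are ordered by length, then lexicographically.

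\begin{definition}[Transition graph]
The marked graph $H(X)$ is the disjoint union of $X$, marked $0$, and $FX$, marked $1$, together with the following edges, called \emph{links}, which all carry one fixed label:
\begin{itemize}
\item[$\bullet$] for $x\in V(X)$, the edge $\{x\port{\uparrow},\,R(x)\port[w]\}$, where $w$ is the least word that leads from $S(R(x))$ to $x$ in $X$;
\item[$\bullet$] for $z\in V(FX)$, the edge $\{z\port{\uparrow},\,S(z)\port[w]\}$, where $w$ is the least word that leads from $R(S(z))$ to $z$ in $FX$.
\end{itemize}
In any marked graph, the \emph{dependants} of $v$ are the vertices whose port $\uparrow$ is joined to $v$.
\end{definition}

Distinct vertices with the same image receive distinct words, so no port is used twice. The dependants of $x$ are the vertices of $S^{-1}(x)$, and those of $z$ are the vertices of $R^{-1}(z)$. Since $F$ and $G$ are both continuous, $H(X)$ is locally determined by $X$, and also by $FX$.

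\subsection{Block representation}

\begin{theorem}[Block representation]\label{th:block}
Let $(F,R_\bullet)$ be an invertible CGD between free classes. There are gates $K,K',\mu$ on marked graphs such that, for all $X$ apart from finitely many finite graphs,
\[
FX=\Big(\prod_{z\in V(FX)}\mu_z\Big)\Big(\prod_{z\in V(FX)}K'_z\Big)\Big(\prod_{x\in V(X)}K_x\Big)\,X .
\]
Within each product the order does not matter. The gates can be grouped into a number of layers that does not depend on $X$, so that the gates of one layer act on disjoint disks.
\end{theorem}
\begin{proof}
For $U\subseteq V(X)$, let $H_U(X)$ be the subgraph of $H(X)$ induced by $X$ and the dependants of the vertices of $U$. Thus $H_\emptyset(X)=X$ and $H_{V(X)}(X)=H(X)$.

\smallskip\noindent
$[$The gate $K]$ Choose $s$ such that $X_x^s$ determines the dependants of $x$ in $H(X)$, with their labels and edges. Take it large enough that each of these edges ends at a vertex of $X$ within distance $s-1$ of $x$, or at a dependant of such a vertex.

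Call a pointed marked graph $M_v$ \emph{ready} if $M_v^{s+1}=H_U(X)_x^{s+1}$ for some $X$, $U$ and $x\notin U$. This disk shows $X_x^s$. It also shows which dependants of the vertices near $x$ are present, and that the ports needed by the dependants of $x$ are free. So we can add to $M$ the dependants of $x$, with their edges to the vertices present. The result $\widehat M$ does not depend on the choice of $X$, $U$ and $x$.

If no vertex is added, then $\widehat M=M$. Otherwise $v$ has dependants in $\widehat M$, so $\widehat M_v$ is not ready, and deleting these dependants recovers $M$. We may therefore define an involution $K$ that exchanges $M_v$ with $\widehat M_v$ for every ready $M_v$, and fixes all other pointed marked graphs. A disk of bounded radius decides whether a graph is ready or has the form $\widehat M_v$. So $K$ is a gate.

By construction, $K_x$ sends $H_U(X)$ to $H_{U\triangle\{x\}}(X)$. Applying $K_x$ once at each $x\in V(X)$, in any order, therefore turns $X$ into $H(X)$. When $X$ is infinite the product is well defined, since each vertex and each edge is affected by finitely many gates.

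\smallskip\noindent
$[$The gates $K'$ and $\mu]$ Define $K'$ in the same way, exchanging the roles of $X$ and $FX$. Then $K'_z$ adds or removes the dependants of $z$. Applying it once at each $z\in V(FX)$ turns $H(X)$ into $FX$ with all marks $1$. The gate $\mu$ flips the mark of the pointed vertex. This proves the formula.

\smallskip\noindent
$[$Depth$]$ Project $H(X)$ onto $X$ by the identity on $X$ and by $S$ on $FX$. The endpoints of any edge are sent to vertices at bounded distance. So there is a constant $D$ such that, if $x$ and $x'$ are more than $D$ apart in $X$, then $K_x$ and $K_{x'}$ act on disjoint disks in every $H_U(X)$. As degrees are bounded, a greedy colouring with a bounded number of colours gives different colours to distinct vertices within distance $D$. Each colour is one layer. The same argument applies to $K'$ and $\mu$. \qed
\end{proof}

\subsection{Invisible matter}

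Let $X^\infty$ be obtained from $X$ by hanging an infinite binary tree of `invisible' vertices under each vertex, using new ports and a new label. This reservoir, and the way of splitting it used below, come from \cite{ADE}. Theorem~\ref{th:rev} lets us apply them to any invertible CGD.

\begin{corollary}[Invertible implies vertex-preserving with invisible matter]\label{cor:dark}
Let $(F,R_\bullet)$ be an invertible CGD between free classes. For all $X$ apart from finitely many finite graphs, there are bijections $R^\infty_X\colon V(X^\infty)\to V((FX)^\infty)$ with the following property. The dynamics $X^\infty\mapsto(FX)^\infty$, with these vertex maps, and its inverse, with the inverse maps, both satisfy the three conditions of Definition~\ref{def:cgd}.
\end{corollary}
\begin{proof}
We have $V(X^\infty)=V(X)\times C$, where $C=\{\bullet\}\cup\{l,r\}^*$ and $\bullet$ stands for the visible vertex. The assignments
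\[
\bullet\mapsto(\bullet,1),\qquad \varepsilon\mapsto(\bullet,2),\qquad lu\mapsto(u,1),\qquad ru\mapsto(u,2)
\]
define a bijection $C\to C\times\{1,2\}$. Iterating it gives, for each $i\geq1$, a bijection $C\to C\times\{1,\ldots,i\}$ that only rewrites a prefix of bounded length.

Every link of $H(X)$ joins $X$ to $FX$. Every vertex has at least one link and at most boundedly many, ordered by their ports. Splitting the copy of $C$ at each vertex among its links gives bijections
\[
V(X)\times C\ \longrightarrow\ \{\text{links of }H(X)\}\times C\ \longleftarrow\ V(FX)\times C .
\]
Let $R^\infty_X$ be the first followed by the inverse of the second. It is shift-invariant because $H(X)$ is, and boundedness is trivial. Below a fixed depth, $R^\infty_X$ and its inverse carry subtrees isomorphically onto subtrees. Above that depth, they move between the two ends of a link, as prescribed by a bounded disk of $H(X)$. Since $H(X)$ is locally determined by each of $X$ and $FX$, both directions are continuous. \qed
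\end{proof}

\section{Conclusion}

{\em Summary of results.} We have considered Causal Graph Dynamics that are bijective on anonymous graphs, and that may therefore create and destroy vertices. Their inverse is always causal. Outside a finite set of finite graphs, they preserve automorphism groups, they decompose into finite-depth circuits of local reversible gates, and they become vertex-preserving once invisible matter is added. Each of the three theorems of \cite{AMP} thus has a size-varying counterpart, with conservation of symmetries in the place of conservation of vertices.

\smallskip
\noindent{\em Future work.} Our circuits use marks and additional ports, as do those of \cite{AMP}. We do not know whether these can be removed. The proofs also use the freedom to cut and reconnect edges, so they do not cover classes with constraints on cycles, such as triangulated manifolds with stars of bounded size. There, connected sums are a natural candidate to replace grafts. Finally, our argument gives no explicit bound on the radius of the inverse, or on the size of the exceptional graphs.

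\end{document}
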